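\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\spncl}{\overline{\operatorname{span}}\,}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The equivalence theorem for Fell bundles]{A short proof of the equivalence theorem\\ for Fell bundles over groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

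\begin{document}

\begin{abstract}
Abadie and Ferraro proved that equivalent Fell bundles over a locally compact group have Morita-Rieffel equivalent cross-sectional $C^*$-algebras, with no assumption of saturation or separability. We deduce this theorem from one limit formula in an $L^1$-algebra. The proof uses no ternary rings, no theorem on hereditary subbundles and no $C^*$-norm on the linking bundle. That norm, and also the internal tensor product of equivalence bundles, are obtained afterwards by applying the theorem to the group made discrete. This gives short proofs of the reduced and exotic versions, of the invariance of amenability, and of the transitivity of equivalence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fell bundles, the $C^*$-algebraic bundles of \cite{FD}, provide a common framework for crossed products by global, twisted and partial actions. The bundle of a partial action is saturated only when the action is global. To compare such bundles, Abadie and Ferraro \cite{AF} introduced equivalence bundles between arbitrary Fell bundles over a locally compact group $G$. Their main theorem \cite[Theorem~4.5]{AF} says that the compactly supported continuous sections of an $\A$-$\B$-equivalence bundle $\X$ complete to a $C^*(\A)$-$C^*(\B)$-equivalence bimodule. They also showed that this bimodule descends to the reduced and to certain exotic algebras, that amenability is invariant, and that equivalence is transitive. The purpose of this note is to prove these results, in the same generality, by a shorter route.

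The proof in \cite{AF} has three stages. First a linking bundle $\Lc$ is represented on Hilbert modules, to show that it is a Fell bundle. Then $C^*(\A)$ and $C^*(\B)$ are embedded in $C^*(\Lc)$ by a theorem on hereditary subbundles. Finally the inner products are shown to be full. The difficulty lies in the second stage. It uses two auxiliary bundles, an extension theorem for representations of ideals, and the Morita equivalence theorem of \cite{AM}, whose proof is completed in \cite[Section~5.1]{AFt} within the theory of ternary rings. For transitivity, a tensor product is built from a bundle over $G\times G$, and the positivity of its inner products is proved anew with partitions of unity and matrix algebras.

We reverse this order. The computation that gives fullness makes sense in $L^1(\Lc)$ before $\Lc$ has a $C^*$-norm. Applied to sections of $\X$, it gives positivity, and the second stage then takes one paragraph. The first stage becomes a corollary, by applying the theorem to $G$ with the discrete topology. The same device exhibits the fibers of the tensor product as subspaces of an ordinary equivalence bimodule, so that only fullness and continuity remain to be checked. The outside results we use are textbook facts on Banach bundles and Hilbert modules, stated in Section~\ref{sec:prelim}.

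The individual tools are not new. Obtaining positivity from an approximate unit made of inner products is a method of Rieffel and Green (see \cite{Gr}), and our approximate unit is the classical one of \cite[1.7.2]{Di}. The closest earlier arguments are those of Abadie and Ferraro themselves. They place such approximate units in the unit fiber in \cite[Section~5.1]{AFt}, where positivity is proved for right ideals of a Fell bundle, and in \cite[Lemma~2.8]{AF}. For sections of $\A$, our formula \eqref{eq:key} is their proof of fullness. Lemma~\ref{lem:linking} repeats elementary computations from \cite[Lemma~2.7]{AF}, and the representation in Theorem~\ref{thm:main} is induced in the sense of Rieffel \cite{Ri}. What we add is the direct argument in $L^1(\Lc)$ and the use of the discrete group to replace the two constructions above.

There are several related treatments. Embeddings of full cross-sectional algebras over discrete groups are discussed in \cite[Chapter~21]{Ex}. In \cite{ABF}, which builds on \cite{AF}, the present notion is called weak equivalence and is characterized through actions on algebras of kernels. For saturated separable bundles over groupoids, the full and reduced equivalence theorems are in \cite{MW} and \cite{SW}, and transitivity is in \cite{DL}. Unsaturated bundles over groupoids and their hereditary subbundles are studied in \cite{BHM}.

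Section~2 fixes the notation and sets up the algebra of the linking bundle. Section~3 proves the main theorem, Theorem~\ref{thm:main}, and then passes to quotients. Section~4 deals with tensor products and transitivity.

\section{Equivalence bundles and their linking bundles}

\subsection{Notation and standard facts}\label{sec:prelim}

All bundles are over a locally compact Hausdorff group $G$, with unit $e$, left Haar measure $dt$ and modular function $\Delta$. Banach bundles are understood as in \cite[II.13]{FD}. The fiber of $\Z$ over $t$ is $Z_t$, and $C_c(\Z)$ is the space of continuous sections of compact support. We use the following facts.

\begin{enumerate}
\item[(B1)] Let $z_i\in Z_{t_i}$ and $z\in Z_t$, with $t_i\to t$. Suppose that for each $\varepsilon>0$ there are $w_i\in Z_{t_i}$ converging to some $w\in Z_t$, with $\|z-w\|<\varepsilon$ and eventually $\|z_i-w_i\|<\varepsilon$. Then $z_i\to z$ \cite[II.13.12]{FD}.
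\item[(B2)] Let $\Gamma$ be a vector space of sections of a family $(Z_t)_{t\in G}$ of Banach spaces. If its values are dense in each fiber and $t\mapsto\|\gamma(t)\|$ is continuous for each $\gamma\in\Gamma$, then exactly one Banach bundle topology makes all these sections continuous \cite[II.13.18]{FD}.
\item[(B3)] Every element of $\Z$ is a value of a section in $C_c(\Z)$ \cite[Appendix~C]{FD}. If $h\colon G\times G\to\Z$ is continuous and compactly supported, with $h(r,t)\in Z_t$, then $t\mapsto\int h(r,t)\,dr$ belongs to $C_c(\Z)$ \cite[II.15.19]{FD}.
\end{enumerate}

A \emph{Banach $*$-algebraic bundle} is a Banach bundle $\D$ with a continuous, associative, submultiplicative product, bilinear as a map $D_r\times D_s\to D_{rs}$, and a continuous isometric involution taking $D_t$ to $D_{t^{-1}}$. It is a \emph{Fell bundle} if also $\|d^*d\|=\|d\|^2$ and $d^*d\geq0$ in $D_e$ for all $d$. For any Banach $*$-algebraic bundle, $f,g\in C_c(\D)$ and $d\in D_s$, put
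\begin{equation}\label{eq:ops}
\begin{aligned}
(fg)(t)&=\int f(r)g(r^{-1}t)\,dr, & f^*(t)&=\Delta(t)^{-1}f(t^{-1})^*,\\
(df)(t)&=d\,f(s^{-1}t), & (fd)(t)&=\Delta(s)^{-1}f(ts^{-1})\,d.
\end{aligned}
\end{equation}
Products of sections and bundle elements are associative and are reversed by $*$, and the completion $L^1(\D)$ of $C_c(\D)$ is a Banach $*$-algebra \cite[VIII.5]{FD}. Its Hausdorff completion in the largest $C^*$-seminorm is $C^*(\D)$.

If $\D$ is a Fell bundle, $C_c(\D)$ completes to a Hilbert $D_e$-module with inner product $\langle\xi,\eta\rangle=(\xi^*\eta)(e)$. The regular representation $\Lambda^\D$ of $C^*(\D)$ on this module is given by $\Lambda^\D(f)\eta=f\eta$. Its image is $C^*_r(\D)$, and $\D$ is \emph{amenable} if $\Lambda^\D$ is injective.

A subscript $d$ means that a bundle is regarded over the discrete group $G_d$, with counting measure. Each fiber of a Fell bundle $\D$ sits isometrically in $C^*(\D_d)$. Indeed, an element $a$ has $L^1$-norm $\|a\|$, and in the regular representation it sends $a^*$ to a vector of norm $\|a\|^2$.

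As usual, a module with a positive semi-inner product over a dense $*$-subalgebra of a $C^*$-algebra has a Hilbert module as its Hausdorff completion \cite[Lemma~2.16]{RW}. We write left and right inner products as $xy^*$ and $x^*y$. Let $E$ be an $A$-$B$-equivalence (that is, imprimitivity) bimodule.

\begin{enumerate}
\item[(H1)] The relation $\spncl JE=\spncl EK$ defines an order isomorphism, the Rieffel correspondence, between the closed ideals $J$ of $A$ and $K$ of $B$. For corresponding ideals, $E/\spncl EK$ is an $A/J$-$B/K$-equivalence bimodule \cite[3.22--3.25]{RW}.
\item[(H2)] If $F$ is a $B$-$C$-equivalence bimodule, then $E\otimes_BF$ is an $A$-$C$-equivalence bimodule \cite[Proposition~3.16]{RW}, with the obvious actions and
\end{enumerate}
\begin{equation}\label{eq:tensor}
(x\otimes y)^*(x'\otimes y')=y^*\big((x^*x')y'\big),\qquad
(x\otimes y)(x'\otimes y')^*=\big(x(yy'^*)\big)x'^*.
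\end{equation}

\subsection{Equivalence bundles}

The following is \cite[Definitions~2.1 and~2.2]{AF} in our notation.

\begin{definition}
Let $\A$ and $\B$ be Fell bundles. An \emph{$\A$-$\B$-equivalence bundle} is a Banach bundle $\X$ with four jointly continuous operations $ax\in\X$, $xb\in\X$, $xy^*\in\A$ and $x^*y\in\B$, such that for $a\in\A$, $b\in\B$ and $x,y,z\in\X$:
\begin{enumerate}
\item[(E1)] $A_rX_s$ and $X_rB_s$ lie in $X_{rs}$, $X_rX_s^*\subset A_{rs^{-1}}$ and $X_r^*X_s\subset B_{r^{-1}s}$. On fibers, the operations are conjugate linear in the starred variables and linear in the others.
\item[(E2)] $(xy^*)^*=yx^*$, $(x^*y)^*=y^*x$, and
\[
(ax)y^*=a(xy^*),\qquad x^*(yb)=(x^*y)b,\qquad (xy^*)z=x(y^*z).
\]
\item[(E3)] $xx^*$ and $x^*x$ are positive and have norm $\|x\|^2$.
\item[(E4)] $A_e=\spncl\bigcup_tX_tX_t^*$ and $B_e=\spncl\bigcup_tX_t^*X_t$.
\end{enumerate}
If such a bundle exists, $\A$ is \emph{equivalent} to $\B$.
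\end{definition}

Let $\X^*=\{x^*:x\in\X\}$ be a homeomorphic copy of $\X$, whose fiber over $t$ is the conjugate space of $X_{t^{-1}}$. Put $bx^*=(xb^*)^*$, $x^*a=(a^*x)^*$ and $x^{**}=x$. The axioms for $\X$ then say that $\X^*$ is a $\B$-$\A$-equivalence bundle. An appeal to \emph{symmetry} will mean replacing $\X$ by $\X^*$.

\subsection{The linking bundle}

The linking bundle $\Lc$ of $\X$ is the direct sum of the Banach bundles $\A$, $\X$, $\X^*$ and $\B$, written as
\[
L_t=\begin{pmatrix}A_t&X_t\\ (X_{t^{-1}})^*&B_t\end{pmatrix}.
\]
Convergence is entrywise. For now, the norm of a matrix is just the sum of the norms of its entries. We identify each of the four bundles with its corner in $\Lc$.

\begin{lemma}\label{lem:linking}
With matrix multiplication and the $*$-transpose, $\Lc$ is a Banach $*$-algebraic bundle.
\end{lemma}

\begin{proof}
The operations are continuous, and $*$ is isometric and reverses products. We must check submultiplicativity and associativity, and may do so on single entries.

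The elements $(xb)b'$ and $x(bb')$ lie in the same fiber and have the same right inner product with every element of it, so they are equal. In particular each $X_t$ is a Hilbert $B_e$-module. We have $\|xb\|^2=\|b^*(x^*x)b\|\leq\|x\|^2\|b\|^2$. If $b=x^*y$, then $xb$ and $y$ lie in the same fiber, and the Cauchy--Schwarz inequality there gives
\[
\|b\|^2=\|(xb)^*y\|\leq\|x\|\,\|b\|\,\|y\|.
\]
Thus $\|x^*y\|\leq\|x\|\|y\|$. Submultiplicativity follows by symmetry and by taking adjoints.

Up to symmetry and adjoints, the only triple products not yet known to associate are $axb$ and $x^*ay$. Since $A_tA_e$ spans a dense subspace of $A_t$, so do the elements $vw^*\in A_t$ with $v,w\in\X$, by (E4) and (E2). We may therefore assume $a=vw^*$, and then
\begin{gather*}
(ax)b=\big(v(w^*x)\big)b=v\big(w^*(xb)\big)=a(xb),\\
(x^*a)y=\big(w(v^*x)\big)^*y=(x^*v)(w^*y)=x^*(ay).\qedhere
\end{gather*}
\end{proof}

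\section{Morita-Rieffel equivalence of the cross-sectional algebras}

Throughout this section $\X$ is an $\A$-$\B$-equivalence bundle with linking bundle $\Lc$. Products of sections are computed in $L^1(\Lc)$ by \eqref{eq:ops}.

\subsection{The full algebras}

\begin{lemma}\label{lem:key}
There is a net of finite families $(x_{\lambda,i})_i$ in $\X$ such that
\begin{equation}\label{eq:key}
f^*g=\lim_\lambda\sum_i(x_{\lambda,i}^*f)^*(x_{\lambda,i}^*g)\quad\text{in }L^1(\Lc)
\end{equation}
whenever $f,g\in C_c(\X)$ or $f,g\in C_c(\A)$.
\end{lemma}

\begin{proof}
Let $\lambda=(F,\delta)$, where $F=\{y_1,\dots,y_n\}\subset\X$ increases and $\delta>0$ decreases. Using the unitization of $A_e$, put
\[
s=\sum_iy_iy_i^*,\qquad x_{\lambda,i}=(\delta+s)^{-1/2}y_i,\qquad
u_\lambda=\sum_ix_{\lambda,i}x_{\lambda,i}^*=s(\delta+s)^{-1}.
\]
Then $0\leq u_\lambda\leq1$. For $y\in F$ we have $yy^*\leq s$, so
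\[
\|y-u_\lambda y\|^2\leq\|(1-u_\lambda)s(1-u_\lambda)\|\leq\delta.
\]
Hence $u_\lambda y\to y$ for all $y\in\X$, and $(u_\lambda)$ is an approximate unit of $A_e$ by (E4). The elements $g(t)g(t)^*$ form a compact subset of $A_e$, so
\[
\|g(t)-u_\lambda g(t)\|^2=\|(1-u_\lambda)g(t)g(t)^*(1-u_\lambda)\|\to0
\]
uniformly in $t$. As $g$ has compact support, $u_\lambda g\to g$ in $L^1(\Lc)$. The sum in \eqref{eq:key} equals $f^*(u_\lambda g)$, and so tends to $f^*g$.
\end{proof}

\begin{theorem}[{\cite[4.4, 4.5 and 4.10]{AF}}]\label{thm:main}
The inclusions of $L^1(\A)$ and $L^1(\B)$ in $L^1(\Lc)$ induce embeddings of $C^*(\A)$ and $C^*(\B)$ in $C^*(\Lc)$. The closure $C^*(\X)$ of the image of $C_c(\X)$ is a $C^*(\A)$-$C^*(\B)$-equivalence bimodule under the operations of $C^*(\Lc)$, and $C^*(\Lc)$ is its linking algebra.
\end{theorem}

\begin{proof}
If $f\in C_c(\X)$ and $x\in\X$, then $x^*f\in C_c(\B)$. So \eqref{eq:key} shows that $f^*f\geq0$ in $C^*(\B)$. Let $M$ be the left ideal of $L^1(\Lc)$ consisting of the elements with zero first column. If $m\in M$ has entries $f$ and $b$, then $m^*m=f^*f+b^*b$, which is positive in $C^*(\B)$ by continuity. Thus $M$, with the semi-inner product $m^*n$, has a Hilbert $C^*(\B)$-module $\overline M$ as its Hausdorff completion.

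Let $h\in L^1(\Lc)$ with $\|h\|_1<1$. The binomial series gives a self-adjoint $k$ in the unitization of $L^1(\Lc)$ with $k^2=1-h^*h$. For $m\in M$ we have $km\in M$, and so
\[
m^*m-(hm)^*(hm)=(km)^*(km)\geq0\quad\text{in }C^*(\B).
\]
Left multiplication therefore defines a $*$-representation $\pi$ of $L^1(\Lc)$ by adjointable operators on $\overline M$. For $b\in L^1(\B)\subset M$ we get
\[
\|b\|_{C^*(\B)}^2=\|\pi(b)b^*\|_{\overline M}\leq\|b\|_{C^*(\Lc)}\|b\|_{C^*(\B)}.
\]
Hence $\|b\|_{C^*(\B)}\leq\|b\|_{C^*(\Lc)}$, and the reverse inequality holds by maximality. This embeds $C^*(\B)$, and by symmetry $C^*(\A)$.

By matrix multiplication and continuity, $C^*(\X)$ is a bimodule over these subalgebras, and $fg^*$ and $f^*g$ are compatible inner products with values in them. If $f,g\in C_c(\A)$, each term $(f^*x_{\lambda,i})(g^*x_{\lambda,i})^*$ of \eqref{eq:key} is a left inner product of elements of $C_c(\X)$. The products $f^*g$ span a dense subspace of $C^*(\A)$, so the left inner product is full. By symmetry, so is the right one.

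Finally, if $h_1$ and $h_2$ are the two rows of $h\in L^1(\Lc)$, then $h^*h=h_1^*h_1+h_2^*h_2$. So deleting a row, or likewise a column, does not increase the $C^*$-norm. In $C^*(\Lc)$ this gives
\begin{equation}\label{eq:entries}
\max_{i,j}\|h_{ij}\|\leq\|h\|\leq\sum_{i,j}\|h_{ij}\|.
\end{equation}
Thus $C^*(\Lc)$ is the direct sum of the closures of the four corners, which is the last assertion.
\end{proof}

\begin{corollary}\label{cor:fell}
The bundle $\Lc$ is a Fell bundle for a uniformly equivalent norm, which agrees with the given one on each corner.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to $\X_d$, and give $L_t$ the seminorm inherited from $C^*(\Lc_d)$. It agrees with the given norm on $\A$ and $\B$, hence also on $\X$ and $\X^*$ by (E3). By \eqref{eq:entries} it lies between a quarter of the sum norm and the sum norm. So $L_e$ is a $C^*$-subalgebra of $C^*(\Lc_d)$, and $\ell^*\ell$ is a positive element of $L_e$ of norm $\|\ell\|^2$ for every $\ell\in\Lc$. The new norm is continuous on $\Lc$ because $\ell\mapsto\ell^*\ell\in L_e$ is continuous.
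\end{proof}

From now on $\Lc$ carries this norm. It is then the linking Fell bundle of \cite[Theorem~3.2]{AF}, since the norm of a Fell bundle is determined by its operations and the two topologies agree by (B2). The change of norm alters neither the $*$-algebra $L^1(\Lc)$ nor $C^*(\Lc)$. So $C^*(\X)$ is exactly the bimodule of \cite[Theorem~4.5]{AF}.

\subsection{Reduced and exotic algebras}

The next lemma is a case of \cite[Proposition~3.2]{Ab}. We give a direct proof.

\begin{lemma}\label{lem:reduced}
$C^*(\B)\cap\ker\Lambda^\Lc=\ker\Lambda^\B$, and likewise for $\A$.
\end{lemma}

\begin{proof}
Let $b\in C^*(\B)$. For $\xi,\eta\in C_c(\B)$ we have $\langle\xi,\Lambda^\B(b)\eta\rangle=\langle\xi,\Lambda^\Lc(b)\eta\rangle$, which gives the inclusion $\subset$.

Now let $\xi,\eta\in C_c(\Lc)$ and put $\ell=\langle\xi,\Lambda^\Lc(b)\eta\rangle\in L_e$. Take $m,n\in L_t$ with zero first column, and let $\xi',\eta'\in C_c(\B)$ be the lower right entries of $\xi m$ and $\eta n$. Then
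\[
m^*\ell n=\Delta(t)\langle\xi',\Lambda^\B(b)\eta'\rangle.
\]
Indeed, both sides are continuous in $b$, and for $b\in C_c(\B)$ both equal $\Delta(t)(m^*\xi^*b\eta n)(e)$ by \eqref{eq:ops}. If $\Lambda^\B(b)=0$, the choice $m=\ell n$ gives $\ell n=0$. So $\ell B_e=0$ and $\ell\X=0$, whence $\ell A_e=0$ by (E4). Every entry $c$ of $\ell$ then satisfies $c(c^*c)=0$, so $\ell=0$. Therefore $\Lambda^\Lc(b)=0$.
\end{proof}

Let $\mu$ assign to each Fell bundle $\D$ a closed ideal $I^\D_\mu$ of $C^*(\D)$, and put $C^*_\mu(\D)=C^*(\D)/I_\mu^\D$. As in \cite[Definition~4.12]{AF}, $\mu$ has the \emph{hereditary subbundle property} if, for each Fell subbundle $\Cc\subset\D$ with $\Cc\D\Cc\subset\Cc$, the ideal $I^\Cc_\mu$ is the preimage of $I_\mu^\D$ under $C^*(\Cc)\to C^*(\D)$. For the rest of the paper, $\mu$ is the full assignment $I^\D_\mu=0$, the reduced assignment $I_\mu^\D=\ker\Lambda^\D$, or any assignment with this property.

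\begin{corollary}[{\cite[4.13, 4.15 and 4.20]{AF}}]\label{cor:mu}
The ideals $I_\mu^\A$ and $I_\mu^\B$ correspond under $C^*(\X)$, and the image $C^*_\mu(\X)$ of $C^*(\X)$ in $C^*_\mu(\Lc)$ is a $C^*_\mu(\A)$-$C^*_\mu(\B)$-equivalence bimodule. In particular, $C^*_r(\A)$ and $C^*_r(\B)$ are Morita-Rieffel equivalent, and $\A$ is amenable if and only if $\B$ is.
\end{corollary}

\begin{proof}
Put $I=I_\mu^\Lc$ and $E=C^*(\X)$. Then $I\cap C^*(\A)=I_\mu^\A$ and $I\cap C^*(\B)=I_\mu^\B$. This is trivial in the full case and is Lemma~\ref{lem:reduced} in the reduced case. In the third case it follows from $\A\Lc\A\subset\A$ and $\B\Lc\B\subset\B$.

Each $z\in I\cap E$ is the limit of both $(zz^*)^{1/n}z$ and $z(z^*z)^{1/n}$. Hence
\[
\spncl I_\mu^\A E=I\cap E=\spncl EI_\mu^\B,
\]
and (H1) applies. The quotient bimodule is identified with $C^*_\mu(\X)$, because the class of $z\in E$ has norm $\|z^*z+I_\mu^\B\|^{1/2}$ in both. Finally, an ideal corresponding to the zero ideal is zero.
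\end{proof}

\section{Tensor products and transitivity}

Fix an $\A$-$\B$-equivalence bundle $\X$ and a $\B$-$\Cc$-equivalence bundle $\Y$.

\subsection{The tensor product bundle}

By Theorem~\ref{thm:main} for $G_d$ and (H2),
\[
W=C^*(\X_d)\otimes_{C^*(\B_d)}C^*(\Y_d)
\]
is a $C^*(\A_d)$-$C^*(\Cc_d)$-equivalence bimodule. Let $\Z=\X\otimes_\B\Y$ be the disjoint union of its closed subspaces
\[
Z_t=\spncl\{x\otimes y:\ x\in X_r,\ y\in Y_s,\ rs=t\}.
\]

\begin{theorem}[{cf.\ \cite[Theorem~5.13]{AF}}]\label{thm:trans}
There is a topology for which $\Z$, with the operations of $W$, is an $\A$-$\Cc$-equivalence bundle and $(x,y)\mapsto x\otimes y$ is continuous. Consequently, the relation of equivalence between Fell bundles is reflexive, symmetric and transitive.
\end{theorem}

\begin{proof}
The fibers of $\A$ and $\Cc$ sit isometrically in $C^*(\A_d)$ and $C^*(\Cc_d)$. So (E1) can be checked on elementary tensors, using \eqref{eq:tensor}, while (E2) and (E3) are inherited from $W$. The closed span of the sets $Z_t^*Z_t$ contains $y^*((x^*x')y')$ for all $x,x'\in X_r$ and $y,y'\in Y_s$. By (E4) for $\X$ it contains $y^*(B_ey')$, hence $y^*y'$. By (E4) for $\Y$ it is therefore $C_e$. The other half of (E4) is proved in the same way.

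Let $\Gamma$ be the span of the sections
\[
t\mapsto x\otimes g(r^{-1}t)\qquad(r\in G,\ x\in X_r,\ g\in C_c(\Y)).
\]
Its values are dense in each fiber, by (B3). For $\gamma,\gamma'\in\Gamma$, formula \eqref{eq:tensor} shows that $\gamma(s)^*\gamma'(t)\in\Cc$ and $\gamma(s)\gamma'(t)^*\in\A$ are continuous in $(s,t)$. In particular $\|\gamma(t)\|$ is continuous, and (B2) makes $\Z$ a Banach bundle.

Suppose $z_i\to z$ and $z_i'\to z'$ in $\Z$, over $s_i\to s$ and $t_i\to t$. Given $0<\varepsilon<1$, choose $\gamma,\gamma'\in\Gamma$ with $\|z-\gamma(s)\|<\varepsilon$ and $\|z'-\gamma'(t)\|<\varepsilon$. The same inequalities eventually hold along the nets. Then $z_i^*z_i'$ is eventually within $\varepsilon(\|z\|+\|z'\|+2)$ of $\gamma(s_i)^*\gamma'(t_i)$, and $z^*z'$ is within that distance of the limit $\gamma(s)^*\gamma'(t)$. By (B1) the right inner product is continuous. The same argument applies to the left one.

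For the remaining maps we use a criterion for convergence. Let $w_i\in Z_{t_i}$ and $w\in Z_t$, with $t_i\to t$, and suppose that
\begin{equation}\label{eq:criterion}
w_i^*w_i\to w^*w\quad\text{and}\quad\gamma(t_i)^*w_i\to\gamma(t)^*w\quad\text{for all }\gamma\in\Gamma.
\end{equation}
Expanding the inner product gives $\|w_i-\gamma(t_i)\|\to\|w-\gamma(t)\|$, so $w_i\to w$ by (B1). If $z_i\to z$ in $\Z$ and $c_i\to c$ in $\Cc$, then \eqref{eq:criterion} holds for $w_i=z_ic_i$ and $w=zc$, since the two nets in it are $c_i^*(z_i^*z_i)c_i$ and $(\gamma(t_i)^*z_i)c_i$. So the right action is continuous. The left action is treated likewise, with left inner products. If $x_i\to x$ and $y_i\to y$, then \eqref{eq:criterion} holds for $w_i=x_i\otimes y_i$ and $w=x\otimes y$ by \eqref{eq:tensor}.

This proves the first assertion, and with it transitivity. Reflexivity and symmetry are given by the equivalence bundles $\B$ and $\X^*$.
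\end{proof}

\subsection{Its cross-sectional bimodule}

For $f\in C_c(\X)$ and $g\in C_c(\Y)$, put
\[
(f\star g)(t)=\int f(r)\otimes g(r^{-1}t)\,dr.
\]
This section belongs to $C_c(\Z)$ by Theorem~\ref{thm:trans} and (B3).

\begin{theorem}[{cf.\ \cite[5.16 and 5.17]{AF}}]
The map $f\otimes g\mapsto f\star g$ extends to an isomorphism of equivalence bimodules
\[
C^*_\mu(\X)\otimes_{C^*_\mu(\B)}C^*_\mu(\Y)\cong C^*_\mu(\X\otimes_\B\Y).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:ops}, right inner products of sections are given by $(f^*f')(t)=\int f(s)^*f'(st)\,ds$. Fubini's theorem and the substitutions $s\mapsto ps$, $q\mapsto pq$ give
\begin{align*}
\big((f\star g)^*(f'\star g')\big)(t)
&=\iiint g(p^{-1}s)^*\big((f(p)^*f'(q))\,g'(q^{-1}st)\big)\,dp\,dq\,ds\\
&=\iiint g(s)^*\big((f(p)^*f'(pq))\,g'(q^{-1}st)\big)\,dp\,dq\,ds\\
&=\big(g^*((f^*f')g')\big)(t).
\end{align*}
Similarly $(af)\star g=a(f\star g)$ for $a\in C_c(\A)$. So the map extends to a left $C^*_\mu(\A)$-linear map that preserves right inner products. Its range $R$ is a closed left submodule, and $R^*R$ spans a dense subspace of $C^*_\mu(\Cc)$ by (H2). For $z\in C^*_\mu(\Z)$ and $w,w'\in R$ we have $z(w^*w')=(zw^*)w'\in R$, so $R=C^*_\mu(\Z)$. The map is thus a unitary intertwining the left actions, and such a map also preserves left inner products.
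\end{proof}

\begin{remark}
Although we have not needed this, $\Z$ is isomorphic to the tensor product of \cite[Definition~5.12]{AF}. That bundle is generated, in the sense of (B2), by sections $[f\boxtimes g]$. The inner products of their values are defined by the same double integrals that give the inner products of the values of the sections $f\star g$. Concentrating $f$ near a point shows that the latter values span a dense subspace of each $Z_t$. So $[f\boxtimes g](t)\mapsto(f\star g)(t)$ extends to a fiberwise linear bijection preserving both inner products, hence both actions. It is a homeomorphism by the uniqueness in (B2).
\end{remark}

\end{document}
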